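\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MS}{\mathcal{M}_{\Sigma}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rd}{\mathrm{d}}
\title{Morse Homotopy Operations and Integration along the Fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V. Fromm used flows of ribbon graphs to define operations on the cohomology of a closed oriented manifold, indexed by homology classes of moduli spaces of bordered Riemann surfaces. We give a short, finite-dimensional proof of his theorem that these operations are well defined and independent of all choices. After averaging over a family of vector fields, the operations become the periods of a closed differential form on a power of the manifold, and one form serves for two different Morse functions.
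\end{abstract}

\section{Introduction}

Label each edge of a graph by a vector field on a manifold $M$. A flow graph is a continuous map from the graph to $M$ which follows, along every edge, the vector field written on it. Counts of flow graphs yield operations on Morse cohomology, among them the cup product and the Steenrod squares (\cite{BeCo}, \cite{Fu}, \cite{CoNo}). V. Fromm \cite{Fr} let the graph range over all metric ribbon graphs of a given topological type, that is, over a moduli space of Riemann surfaces. The purpose of this paper is to give a simpler proof of his main theorem.

Let $M$ be closed and oriented of dimension $d$, and let $(f,g)$ be any Morse-Smale pair on $M$. The Morse complex $C^{*}(f)$ is graded by the index $|p|$, and its codifferential $\delta$ counts trajectories of $\nabla f$. Let $\Sigma$ be a compact connected oriented surface with non-empty boundary, carrying $n_{+}$ incoming and $n_{-}$ outgoing boundary marked points. We put $n=n_{+}+n_{-}$ and assume $2\chi(\Sigma)<n$, as is the case whenever $\chi(\Sigma)<0$. Let $\MS$ be the moduli space of complex structures on $\Sigma$ with a positive real label at each marked point. Its points may be viewed as metric ribbon graphs with one external edge, or {\it leg}, for each marked point.

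Choose a vector field datum $\x$, which labels the edges of these graphs, and a tuple $\p=(\p_{+},\p_{-})$ of critical points, one for each leg. The flow graphs of type $\Gamma$ whose legs converge to $\p$ form a space $\Mb_{\Gamma,\x}(\p)$ over $\MS$, in which legs may break and internal edges may have length zero. A generic datum is regular, and then this space is a locally finite geometric chain $Z_{\Gamma,\x}(\p)$ with coefficients in a local system $det^{\otimes d}\otimes or$. The definitions and the proofs of these claims are given in Sections \ref{SecRG} and \ref{SubSecOr}.

\begin{theorem}[Fromm] \label{ThMain}
For a regular datum $\x$, define
\begin{align*}
F^{M}_{\Sigma}\colon (C^{*}(f))^{\otimes n_{+}} &\rightarrow C^{BM}_{*}(\MS;det^{\otimes d}\otimes or)\otimes (C^{*}(f))^{\otimes n_{-}},\\
\p_{+} &\mapsto \sum_{\Gamma,\,\p_{-}} Z_{\Gamma,\x}(\p_{+},\p_{-})\otimes \p_{-},
\end{align*}
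where $\Gamma$ runs through the ribbon graphs for $\Sigma$ with trivalent internal vertices.
\begin{enumerate}
\item The map $F^{M}_{\Sigma}$ commutes with the differentials.
\item Under the standard identification of Morse cohomology with $H^{*}(M)$, the induced map
$$HF^{M}_{\Sigma}\colon (H^{*}(M))^{\otimes n_{+}}\rightarrow H^{*}(\MS;det^{\otimes d})\otimes (H^{*}(M))^{\otimes n_{-}}$$
does not depend on $f$, $g$ or $\x$.
\end{enumerate}
\end{theorem}

The proof in \cite{Fr} realizes the spaces of flow graphs as zero sets of Fredholm sections over Banach manifolds. It settles the signs with a combinatorial lemma of Conant and Vogtmann \cite{CoVo}. Invariance is then obtained by continuation, for which a second family of moduli spaces is constructed and compactified.

We avoid all three steps by cutting the legs off at finite time. What remains of a flow graph is determined by the positions of its vertices, which satisfy finitely many equations. The solutions form a chain $Y$, and the ends of the legs give a map $\ev\colon Y\to M^{n}$. This chain is a cycle because the top cells of $\MS$ form a cycle. The chains $Z$ are the intersections of $Y$ with the Morse cells of $M^{n}$, so the first part of the Theorem is the Leibniz rule. For the second part we place two given choices in one convex finite-dimensional family, large enough to make $\ev$ a submersion. A closed form on $\MS$, multiplied by a bump form on the family, can then be integrated along the fibres of $\ev$. The result is a de Rham class on $M^{n}$, and the operations for both choices compute its periods.

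The ingredients have precedents. Finite-dimensional descriptions of flow graphs occur in \cite{CoNo}, and in \cite{Fr} where the corners are constructed. Cohen and Norbury \cite{CoNo} also define their operations topologically, from a fundamental class of flow graphs without asymptotic conditions. The use of a bump form imitates the de Rham theory of the degree of a map \cite{BoTu}. Making evaluation maps submersive in this way is the method of continuous families of perturbations of \cite{FOOO}. Integration over Morse cells goes back to \cite{La} and \cite{HaLa}.

Besides elementary topology, we use the ribbon graph decomposition and the compactification of unstable manifolds, both of which are also taken as known in \cite{Fr}. For the latter, the usual references prove smoothness of the endpoint map only for metrics which are Euclidean near the critical points. The Appendix supplies this point for other metrics. The gluing axiom, a separate result of \cite{Fr}, is not discussed here. We work with real coefficients and pass to other fields of characteristic zero at the end of Section \ref{SubSecProof}.

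\section{Ribbon Graphs and Morse Cells} \label{SecRG}

We first fix our conventions for chains in $\MS$ and for cells in $M^{n}$. We then write the spaces of flow graphs as fibre products.

A map from a manifold with corners is called transverse, or a submersion, if it is so on every open stratum. A transverse preimage is again a manifold with corners, and its faces are its intersections with the original faces.

\subsection{Chains and Forms on the Moduli Space} \label{SubSecChains}

Let $\Gamma$ be a ribbon graph for $\Sigma$ whose internal vertices have valency at least three. We write $V$ and $E$ for its sets of internal vertices and internal edges, so that $|V|-|E|=\chi(\Sigma)$. Let $Met(\Gamma)$ be the open orthant of positive lengths $l$ of the edges and legs. The closed cell $Met_{0}(\Gamma)$ is obtained by allowing the edges of a forest in $E$ to have length zero. The face belonging to a forest is $Met_{0}(\Gamma')$, where $\Gamma'$ is the result of collapsing that forest. The ribbon graph decomposition (\cite{Ha}, \cite{Pe}, \cite{Cos}) states that these finitely many cells, divided by automorphisms and glued along faces, form the orbifold $\MS$. The top cells belong to the trivalent graphs, and each closed cell maps properly to $\MS$.

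If $n>0$, there are no automorphisms, since an automorphism of a connected ribbon graph which fixes a leg is trivial. Then $B=\MS$ is a topological manifold. If $n=0$, the sum in Theorem \ref{ThMain} has to be read in the orbifold sense. In that case we equip each graph with a basis of $H_{1}(\Gamma;\mathbb{Z}/3)$. This removes the automorphisms and gives a manifold $B$ which is a finite cover of $\MS$. We choose data and form chains on $B$, push the chains forward, and divide by the degree of the cover. For data pulled back from $\MS$, this counts $\Gamma$ with weight $1/|Aut(\Gamma)|$. In both cases it suffices to prove the Theorem on $B$.

Let $or$ be the orientation system of $B$. Let $det$ be the local system whose fibre is the determinant line of $H^{*}(\Gamma)$, placed in degree $\chi(\Sigma)-n_{-}$. Since the marked points are numbered, this is also the determinant line of the cohomology relative to the outgoing points. We abbreviate $L=det^{\otimes d}\otimes or$.

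The complex $C^{BM}_{*}(B;L)$ consists of locally finite linear combinations of proper maps $P\to B$, where $P$ is an oriented manifold with corners equipped with a section of the pullback of $L$. Diffeomorphic generators are identified, negating the orientation or the section changes the sign, and a generator equals the sum of the pieces of a subdivision. The differential is the geometric boundary. We only use generators which map smoothly into a closed cell. Identities between them remain true if all continuous maps are admitted, as in \cite{Fr}. Note that
\begin{equation} \label{EqDegenerate}
(Q\times P\to P\to B)=0 \quad \text{if $Q$ is compact and $\dim Q>0$}.
\end{equation}
Indeed, after subdividing we may assume that $Q$ is a simplex, and a simplex has an orientation-reversing diffeomorphism.

A {\it form} on $B$ is a collection of smooth forms on the closed cells which agree along faces. These forms admit partitions of unity, and radial contraction proves the Poincar\'e lemma for them. Hence the compactly supported forms with values in $L^{*}\simeq L$ compute $H^{*}_{c}(B;L)$. By Stokes' theorem, integration over a cycle $z$ of dimension $r$ defines an element of
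$$H^{r}_{c}(B;L)^{*}=H^{BM}_{r}(B;L)\simeq H^{\dim B-r}(B;det^{\otimes d}),$$
where the degrees are written without the shift coming from $det$. This is the class of $z$. Thus two cycles have the same class if each closed compactly supported form has the same integral over both. We need no further comparison of geometric and singular chains; see \cite{Yu} for that question.

\subsection{Morse Cells}

Let $\Wb^{u}(p)$ be the space of possibly broken half-trajectories of $\nabla f$ which start at the critical point $p$ and end anywhere in $M$. Define $\Wb^{s}(p)$ by reversing time, and let $\Mb(p,q)$ be the space of possibly broken trajectories from $p$ to $q\neq p$.

\begin{proposition} \label{PropCells}
The following statements and their analogues for stable manifolds hold.
\begin{enumerate}
\item $\Wb^{u}(p)$ is a compact manifold with corners, with interior $W^{u}(p)$ and with boundary $\coprod_{q}\Mb(p,q)\times\Wb^{u}(q)$. The endpoint map to $M$ is smooth.
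\item The unstable manifolds are the open cells of a CW decomposition of $M$. Its incidence numbers are the signed counts of the zero-dimensional factors $\Mb(p,q)$ in the oriented boundary.
\end{enumerate}
\end{proposition}

For metrics which are Euclidean near the critical points, see \cite{Qi1} and \cite{We}. For general metrics, everything except the smoothness of the endpoint map is in \cite{Qi2} and \cite{We}. An atlas in which this map is smooth is given in the Appendix.

The cellular chain complex of the stable cells is the dual of $C^{*}(f)$. This gives the standard identification of Morse cohomology with $H^{*}(M)$. The cellular chain complex of the unstable cells is $C^{*}(f)$ with the grading reversed, which identifies Morse cohomology with $H_{d-*}(M)$. The two identifications differ by Poincar\'e duality, because stable and unstable cells of complementary dimensions meet only in a common critical point.

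Put $N=M^{n}$. For a tuple $\p$, let $\Wb_{\p}\to N$ be the product of the spaces $\Wb^{u}(p)$ for the incoming entries and $\Wb^{s}(p)$ for the outgoing entries. The interiors $W_{\p}$ are the cells of a CW decomposition of $N$, and each stratum of $\Wb_{\p}$ maps submersively onto one of these cells. Let $K$ be the cellular chain complex, with basis the tuples $\p$, and set
$$r(\p)=\dim B+d(\chi(\Sigma)-n_{-})+|\p_{-}|-|\p_{+}|.$$
We modify the product orientations by the Koszul signs which arise from regrading and dualizing tensor factors, so that the boundary in $K$ reads
\begin{equation} \label{EqBoundaryK}
\partial\p=(\delta\p_{+},\p_{-})+(-1)^{r(\p)}(\p_{+},\delta^{t}\p_{-}).
\end{equation}
Here $\delta^{t}$ is the transpose of $\delta$. The signs depend only on $d$, $\Sigma$ and the indices. Therefore the resulting isomorphism
\begin{equation} \label{EqKuenneth}
(H^{*}(M))^{\otimes n_{+}}\otimes\big((H^{*}(M))^{\otimes n_{-}}\big)^{*}\simeq H_{*}(K)=H_{*}(N),
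\end{equation}
which is composed of these signs, Poincar\'e duality and the K\"unneth map, is the same for all $(f,g)$.

If $c=\sum c_{\p}\p$ is a $k$-cycle and $\theta$ a closed $k$-form on $N$, then
\begin{equation} \label{EqPeriod}
\langle[\theta],[c]\rangle=\sum c_{\p}\int_{\Wb_{\p}}\theta .
\end{equation}
Indeed, the right-hand side vanishes on exact forms by Stokes' theorem. We may thus assume that $\theta$ vanishes near the $(k-1)$-skeleton, and then (\ref{EqPeriod}) is the cellular pairing.

\subsection{Flow Graphs as a Fibre Product}

We parametrize the oriented internal edges $e$ by $[0,1]$, running from a vertex $e^{-}$ to a vertex $e^{+}$. A leg $o$ is parametrized by $(-\infty,0]$ if it is incoming and by $[0,\infty)$ if it is outgoing. It is attached at time $0$ to a vertex $v(o)$.

A {\it vector field datum} $\x$ consists, for every $\Gamma$, of vector fields $x_{e}(l,t)$, $t\in[0,1]$, and $x_{o}(l,t)$, $t\in[0,2]$, on $M$. They are smooth in all variables, including $l\in Met_{0}(\Gamma)$, and satisfy two conditions. Reversing $e$ replaces $x_{e}(l,t)$ by $-x_{e}(l,1-t)$. On a face $Met_{0}(\Gamma')$, the fields of the legs and of the surviving edges are those of $\Gamma'$. No bound on the fields is needed.

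Fix a smooth function $\sigma$ equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. A flow graph is a metric $l$ together with a continuous map to $M$ which, on the edges and legs, follows the fields
\begin{equation} \label{EqFields}
X_{e}=l_{e}\,x_{e}(l,t),\qquad X_{o}=\nabla f+\sigma(t)\,x_{o}(l,|t|).
\end{equation}

Now cut off the legs at $|t|=2$. Let $\V$ be the vector space of all smooth families $X=(X_{e},X_{o})$ of time-dependent vector fields on the edges and shortened legs which satisfy the two conditions above, and for which $X_{e}=0$ whenever $l_{e}=0$. This space does not involve $f$ or $g$, and every choice $(f,g,\x)$ gives a point of it by (\ref{EqFields}).

For $X\in\V$ and $l\in Met_{0}(\Gamma)$, let $\phi_{e}\colon M\to M$ be the flow from time $0$ to time $1$ along $e$, and $\phi_{o}$ the flow from time $0$ to time $\pm 2$ along $o$. For $\y\in M^{V}$ put
$$\ev=\big(\phi_{o}(y_{v(o)})\big)_{o}\in N,\qquad
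\Psi_{\Gamma}(X,l,\y)=\Big(\big(y_{e^{+}},\phi_{e}(y_{e^{-}})\big)_{e\in E},\ \ev\Big)\in (M\times M)^{E}\times N .$$
The flow graphs with shortened legs form the space
$$Y_{\Gamma}=\{(l,\y)\in Met_{0}(\Gamma)\times M^{V}:\ y_{e^{+}}=\phi_{e}(y_{e^{-}})\text{ for all }e\in E\}.$$
Beyond $|t|=2$ a leg is a possibly broken gradient trajectory. So the space in Theorem \ref{ThMain} is
\begin{equation} \label{EqFibreProduct}
\Mb_{\Gamma,\x}(\p)=\Wb_{\p}\times_{N}Y_{\Gamma}.
\end{equation}

\begin{definition}
Let $\Delta\subset M\times M$ be the diagonal. A datum $\x$ is {\it regular} if for all $\Gamma$ and $\p$ the map $\Psi_{\Gamma}(X,\cdot,\cdot)$ is transverse to $\Delta^{E}\times W_{\p}$ on $Met(\Gamma)\times M^{V}$.
\end{definition}

Solving the linearized flow equation edge by edge shows that this is the usual requirement that the linearized operator be onto.

On a face $Met_{0}(\Gamma')$ of $Met_{0}(\Gamma)$, the equations of the collapsed edges read $y_{e^{+}}=y_{e^{-}}$. They are independent, because these edges form a forest. On their solution set the other components of $\Psi_{\Gamma}$ become $\Psi_{\Gamma'}$. Consequently, {\it transversality over all open cells implies transversality over all strata of all closed cells.}

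The next Lemma will give both the existence of regular data and the invariance of the operations.

\begin{lemma} \label{LemmaFamily}
Let $X_{0},X_{1}\in\V$ and let $U\subset B$ be open with compact closure. There is a convex open subset $A$ of an affine subspace of $\V$, of finite and even dimension, which contains $X_{0}$ and $X_{1}$ and has the following property. For every $\Gamma$, the space
$$\Y_{\Gamma}=\{(X,l,\y):\ X\in A,\ l\text{ lies over }U,\ \Psi_{\Gamma}(X,l,\y)\in\Delta^{E}\times N\}$$
is cut out transversally, and $\ev\colon\Y_{\Gamma}\to N$ is a submersion. If $X_{0}=X_{1}$ comes from a datum for $(f,g)$, then $A$ can be chosen to consist of such points.
\end{lemma}

\begin{proof}
Call $w\in\V$ a {\it perturbation} if its components on the legs are supported in $0<|t|<1$. Adding a perturbation to (\ref{EqFields}) changes $\x$ and leaves $(f,g)$ alone.

Fix $X\in\V$, a point $l$ of an open cell $Met(\Gamma)$, an edge or leg $e$, and a vector field $\xi$ on $M$. Let $\psi_{t}$ be the flow of $X_{e}(l,\cdot)$ from time $t$ to the far end of $e$. The derivative of $\phi_{e}$ in the direction $w$ is the vector field $\int(\psi_{t})_{*}w_{e}(l,t)\,\rd t$, integrated from $0$ to the far end. It equals $\xi$ if
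$$w_{e}(l',t)=\beta(l',t)\,\psi_{t}^{*}\xi,$$
where $\beta$ has compact support in $Met(\Gamma)\times\{0<|t|<1\}$ and $\int\beta(l,t)\,\rd t=1$. Put $w=0$ on the other edges and legs of $\Gamma$.

To extend $w$ to another graph $\widehat{\Gamma}$, take the sum over all collapses $\widehat{\Gamma}\to\Gamma$ of these same fields, regarded as functions of the lengths of the surviving edges and as zero on the collapsed ones. On a face $l_{e'}=0$ only the collapses which contract $e'$ contribute, by the support condition on $\beta$. These are exactly the collapses of $\widehat{\Gamma}/e'$ onto $\Gamma$. Hence $w$ is a perturbation.

It follows that at any point $(X,l,\y)$ over an open cell, finitely many perturbations move $\ev$ and the points $\phi_{e}(y_{e^{-}})$ independently in all directions. In particular, these perturbations and the variations of $\y$ make $\Psi_{\Gamma}$ transverse to $\Delta^{E}\times\{\ev\}$ at this point. By the remark on forests, the last statement also holds at points of the closed cells. It is an open condition, and it persists when more directions are added.

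The points $(X,l,\y)$ with $X$ on the segment $[X_{0},X_{1}]$ and $l$ over $\overline{U}$ form a compact set. So one finite set of perturbations works for all of them and for all $\Gamma$. Take for $A$ a small convex neighbourhood of the segment in the affine space spanned by the segment and these directions, adding one more perturbation if the dimension is odd.
\end{proof}

\begin{corollary} \label{CorRegular}
For each $(f,g)$, the regular data are residual in the Fr\'echet space of all data. If $\x$ is regular, then $Y_{\Gamma}$ and the fibre product (\ref{EqFibreProduct}) are cut out transversally. They are manifolds with corners, proper over $B$, and for trivalent $\Gamma$ the latter has dimension $r(\p)$.
\end{corollary}

\begin{proof}
Let $\x$ be regular. The cells $W_{\q}$ cover $N$, so $Y_{\Gamma}$ is cut out transversally and $\ev$ is transverse to every cell. It is therefore transverse to every stratum of $\Wb_{\p}$. Properness follows from the compactness of $M^{V}$ and $\Wb_{\p}$. For trivalent $\Gamma$ we have $\dim Y_{\Gamma}=\dim B+d\chi(\Sigma)$, which gives the dimension $r(\p)$.

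By the same compactness, transversality over a given compact subset of $B$ is an open condition on $\x$. To see that it is dense, apply Lemma \ref{LemmaFamily} with $X_{0}=X_{1}$ and with $U$ containing the compact set. The data which are regular over $U$ are the common regular values of the projections $\Wb_{\p}\times_{N}\Y_{\Gamma}\to A$, and these are dense by Sard's theorem. Now exhaust $B$ by countably many compact sets.
\end{proof}

\section{The Operations}

In this Section we orient the spaces $Y_{\Gamma}$, show that their sum is a cycle, and deduce Theorem \ref{ThMain}. All data are regular, and sums over $\Gamma$ range over trivalent graphs.

\subsection{Orientations} \label{SubSecOr}

We orient boundaries by putting the outward normal first. We orient the kernel of a surjection $S\to S'$ of oriented vector spaces by $\ker\oplus S'=S$.

Choose an ordering of $V$, and an ordering and orientations of the edges in $E$. The tangent space of $Y_{\Gamma}$ is the kernel of the surjection
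\begin{equation} \label{EqLinear}
T_{l}Met_{0}(\Gamma)\oplus\bigoplus_{v\in V}T_{y_{v}}M\rightarrow\bigoplus_{e\in E}T_{y_{e^{+}}}M,\qquad
(\dot{l},\eta)\mapsto\big(\eta_{e^{+}}-D\phi_{e}(\dot{l},\eta_{e^{-}})\big)_{e}.
\end{equation}
So an orientation of $Met_{0}(\Gamma)$ orients $Y_{\Gamma}$. Transposing two vertices or two edges multiplies this orientation by $(-1)^{d}$. The same is true of reversing an edge $e$: this composes the component of $e$ with $-(D_{y}\phi_{e})^{-1}$, and $\phi_{e}$ preserves the orientation of $M$.

The same choices orient both terms of the cochain complex $\R^{V}\to\R^{E}$, which computes $H^{*}(\Gamma)$. They therefore give a generator of $det$, and each of the three changes multiplies it by $-1$. For trivalent $\Gamma$, an orientation of $Met_{0}(\Gamma)$ is a generator of $or$. Thus $Y_{\Gamma}$ is canonically a chain with coefficients in $L$.

Let $P$ be a compact oriented manifold with corners, with a smooth map $j\colon P\to N$ transverse to $\ev$. We orient $P\times_{N}Y_{\Gamma}$ by the kernel of $D\ev-Dj\colon TP\oplus TY_{\Gamma}\to TN$. For $P=\Wb_{\p}$ this defines the chain $Z_{\Gamma,\x}(\p)$. After orienting $A$, the same rules apply to $\Y_{\Gamma}$, with $A\times Met_{0}(\Gamma)$ in place of $Met_{0}(\Gamma)$. Since $\dim A$ is even, moving this factor never produces a sign. We write $Y=\sum_{\Gamma}Y_{\Gamma}$ and $\Y=\sum_{\Gamma}\Y_{\Gamma}$.

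\begin{lemma} \label{LemmaCycle}
The faces of the spaces $Y_{\Gamma}$ cancel in pairs, compatibly with $\ev$. Hence
$$\partial(P\times_{N}Y)=\partial P\times_{N}Y.$$
The same holds for $\Y$, as a chain in $A\times U$.
\end{lemma}

\begin{proof}
The faces of $Y_{\Gamma}$ are the spaces $Y_{\Gamma/e}$, where $e\in E$ is not a loop. List $e$ last in $E$ and $e^{+}$ last in $V$. Along the face $l_{e}=0$, the last component of (\ref{EqLinear}) is $\eta_{e^{+}}-\eta_{e^{-}}$. Using it to eliminate $\eta_{e^{+}}$ leaves the map (\ref{EqLinear}) for $\Gamma/e$. The same elimination in $\R^{V}\to\R^{E}$ is the identification of the lines $det$ for $\Gamma$ and $\Gamma/e$. So the boundary orientation of $Y_{\Gamma/e}$ is obtained, by the rule above, from the boundary orientation of $Met_{0}(\Gamma/e)$.

Since $B$ is a manifold, each cell of codimension one occurs exactly twice as a face of a top cell. For a given local generator of $or$, its two boundary orientations are opposite. Hence the two copies of $Y_{\Gamma/e}$ cancel. The formula follows from
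$$\partial(P\times_{N}Y_{\Gamma})=\partial P\times_{N}Y_{\Gamma}+(-1)^{\dim P}P\times_{N}\partial Y_{\Gamma}.$$
The argument is unchanged in the presence of the parameter $X\in A$.
\end{proof}

\subsection{Proof of Theorem \ref{ThMain}} \label{SubSecProof}

Define a linear map
$$Z\colon K\rightarrow C^{BM}_{*}(B;L),\qquad Z(\p)=\sum_{\Gamma}Z_{\Gamma,\x}(\p)=\Wb_{\p}\times_{N}Y.$$

\begin{proof}[Proof of the first part]
By Lemma \ref{LemmaCycle}, $\partial Z(\p)=\partial\Wb_{\p}\times_{N}Y$. By Proposition \ref{PropCells}, each face of $\Wb_{\p}$ has the form $Q\times\Wb_{\q}$, where $Q$ is a compact space of trajectories. Such a face contributes $Q\times Z(\q)$. The contributions with $\dim Q>0$ vanish by (\ref{EqDegenerate}), and those with $\dim Q=0$ add up to $Z(\partial\p)$. Thus $Z$ is a chain map. By (\ref{EqBoundaryK}), this says that
$$\partial Z(\p)+(-1)^{r(\p)-1}Z(\p_{+},\delta^{t}\p_{-})=Z(\delta\p_{+},\p_{-}).$$
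The differential in the target of $F^{M}_{\Sigma}$ sends $z\otimes\q_{-}$ to $\partial z\otimes\q_{-}+(-1)^{\dim z}z\otimes\delta\q_{-}$. So the left-hand side is the coefficient of $\p_{-}$ in the differential of $F^{M}_{\Sigma}(\p_{+})$. The right-hand side is its coefficient in $F^{M}_{\Sigma}(\delta\p_{+})$.
\end{proof}

The induced map $HF^{M}_{\Sigma}$ has degree zero, by the formula for $r(\p)$ and the grading of $det$. Under (\ref{EqKuenneth}) it is adjoint to the map $H_{*}(N)\to H^{BM}_{*}(B;L)$ induced by $Z$.

\begin{proof}[Proof of the second part]
Let $(f_{i},g_{i},\x_{i})$, $i=0,1$, be two choices. They give points $X_{i}\in\V$, cellular complexes $K_{i}$ and chain maps $Z_{i}$. Fix a closed compactly supported $L$-valued form $\omega$ on $B$. It suffices to find one class $\Theta\in H^{*}(N)$ such that
\begin{equation} \label{EqMain}
\int_{Z_{i}(c)}\omega=\langle\Theta,[c]\rangle\qquad\text{for $i=0,1$ and all cycles $c\in K_{i}$}.
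\end{equation}

Apply Lemma \ref{LemmaFamily} to $X_{0}$, $X_{1}$ and a neighbourhood $U$ of the support of $\omega$. A compactly supported $L$-valued form $\mu$ on $A\times U$ pulls back to a compactly supported form on each $\Y_{\Gamma}$. Integrate it along the fibres of the submersion $\ev$ and sum over $\Gamma$. The result is a smooth form $\ev_{*}\mu$ on $N$, and Fubini's theorem gives
\begin{equation} \label{EqFubini}
\int_{P}\ev_{*}\mu=\int_{P\times_{N}\Y}\mu
\end{equation}
for every smooth map $P\to N$ from a compact oriented manifold with corners. By Stokes' theorem and Lemma \ref{LemmaCycle},
$$\int_{P}\ev_{*}\rd\mu=\int_{\partial P\times_{N}\Y}\mu=\int_{P}\rd\,\ev_{*}\mu .$$
As $P$ is arbitrary, $\ev_{*}$ commutes with $\rd$.

Let $\rho$ be a compactly supported form of top degree on $A$ with integral one. Since $A$ is convex, two such forms differ by the differential of a compactly supported form. Hence the class
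$$\Theta=[\ev_{*}(\omega\wedge\rho)]\in H^{*}(N)$$
does not depend on $\rho$. For a cycle $c=\sum c_{\p}\p$ in $K_{i}$, equations (\ref{EqPeriod}) and (\ref{EqFubini}) give
\begin{equation} \label{EqAverage}
\langle\Theta,[c]\rangle=\sum c_{\p}\int_{\Wb_{\p}\times_{N}\Y}\omega\wedge\rho .
\end{equation}
Now integrate in the other order, along the fibres of the projections $\Wb_{\p}\times_{N}\Y_{\Gamma}\to A$. These are proper on the support of $\omega$. As $\x_{i}$ is regular, $X_{i}$ is a regular value on all strata, and the fibre over it is the part of $Z_{\Gamma,\x_{i}}(\p)$ over $U$. So for $\rho$ supported near $X_{i}$, the right-hand side of (\ref{EqAverage}) equals $\int_{A}h\rho$, where $h$ is a continuous function near $X_{i}$ with
$$h(X_{i})=\int_{Z_{i}(c)}\omega.$$
Taking $\rho\geq0$ and shrinking its support to $X_{i}$ proves (\ref{EqMain}).
\end{proof}

The proof also identifies the operation. Let $\alpha$ be a closed form on $N$ which is Poincar\'e dual to $[c]$. Up to a sign depending only on degrees, $\langle\Theta,[c]\rangle$ is the integral of $\ev^{*}\alpha\wedge\omega\wedge\rho$ over $\Y$. Shrinking the support of $\rho$ again, we obtain
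$$\int_{Z(c)}\omega=\pm\int_{Y}\ev^{*}\alpha\wedge\omega .$$
Thus $HF^{M}_{\Sigma}$ is given by the K\"unneth components of the class of $Y$ in $H^{BM}_{*}(B\times N;L)$. This class is rational, since by Lemma \ref{LemmaCycle} the spaces $Y_{\Gamma}$ glue to an $L$-oriented pseudomanifold without boundary. The first part of the Theorem was proved with rational coefficients, and an equality of rational classes can be tested over $\R$. The Theorem therefore holds over $\mathbb{Q}$, and hence over every field of characteristic zero.

\appendix
\section{Corners for an Arbitrary Metric}

We describe the atlas used in Proposition \ref{PropCells}. The method, Shilnikov's boundary value problem with inverse time as the boundary coordinate, is known: see \cite{De} for the estimates and \cite{Mi}, \cite{CiPe} for their use in Morse theory.

Near a critical point $q$, choose coordinates $(s,u)$, orthonormal at $q$, in which the local stable and unstable manifolds are $\{u=0\}$ and $\{s=0\}$. The flow reads $\dot{s}=G(s,u)s$, $\dot{u}=H(s,u)u$, where $G_{0}=G(0)\leq-2\lambda$ and $H_{0}=H(0)\geq2\lambda$ are symmetric and $\lambda>0$. An orbit on $[0,T]$ with $s(0)=a$ and $u(T)=b$ is a solution of
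$$s(t)=e^{tG_{0}}a+\int_{0}^{t}e^{(t-t')G_{0}}(G-G_{0})s\,\rd t',\quad
u(t)=e^{(t-T)H_{0}}b-\int_{t}^{T}e^{(t-t')H_{0}}(H-H_{0})u\,\rd t'.$$
Use the norm $\sup e^{\lambda t}|s|+\sup e^{\lambda(T-t)}|u|$. For small $a$ and $b$ the right-hand sides define a contraction of a small ball, and its derivatives of each order are bounded, all uniformly in $T$. In a small box around $q$, $|s|$ decays and $|u|$ grows at rate at least $\lambda$, so orbits in the box belong to this ball. Hence there is exactly one orbit in the box for each $(a,b,T)$, and it depends smoothly on these parameters. The values $s_{T}=s(T)$ and $u_{0}=u(0)$ are $O(e^{-\lambda T})$, together with all their derivatives in $(a,b)$. Shortening the orbit at either end gives
$$\partial_{T}s_{T}=(\partial_{a}s_{T})\,G(a,u_{0})a,\qquad \partial_{T}u_{0}=-(\partial_{b}u_{0})\,H(s_{T},b)b,$$
so by induction the same bound holds for derivatives involving $T$. Consequently $s_{T}$ and $u_{0}$ extend by zero to smooth functions of $a$, $b$ and $\tau=1/T\geq0$. The triples $(a,b,\tau)$ thus form a manifold $R_{q}$ of possibly broken orbit segments. Both endpoints are smooth on $R_{q}$, and its boundary is $W^{s}_{loc}(q)\times W^{u}_{loc}(q)$.

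Now let $\gamma\in\Wb^{u}(p)$ have pieces $\gamma_{0},\dots,\gamma_{k}$, starting at $q_{0}=p,q_{1},\dots,q_{k}$. For $j<k$ choose a regular level $S_{j}$ of $f$ crossed by $\gamma_{j}$. A nearby element has crossing points $z_{j}\in S_{j}$, an endpoint $z_{k}$, and travel times $T_{j}\in(0,\infty]$ from $z_{j-1}$ to $z_{j}$. Trimming a fixed large time from both ends of the part between $z_{j-1}$ and $z_{j}$ leaves an element of $R_{q_{j}}$, of which $z_{j-1}$ and $z_{j}$ are smooth functions. So a neighbourhood of $\gamma$ is cut out of an open subset of
$$W^{u}(p)\times R_{q_{1}}\times\dots\times R_{q_{k}}$$
by requiring that the two values obtained for each $z_{j}$, $j<k$, agree and lie on $S_{j}$. On the deepest corner these conditions define the intersections $W^{u}(q_{j})\cap W^{s}(q_{j+1})\cap S_{j}$, so they are transverse there by the Morse-Smale condition. A small neighbourhood of $\gamma$ is therefore a manifold with corners, smoothly embedded by the $z_{j}$ and the $1/T_{j}$. In particular, the endpoint map $z_{k}$ is smooth.

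Near a point common to two such charts, the crossing points and finite travel times of one are smooth functions on the other, since they are related by the flow over bounded times. A time $T$ which is infinite at that point changes to $T+h$ with $h$ smooth, so $\tau=1/T$ changes to $\tau/(1+\tau h)$. The charts are thus compatible. The same construction applies to $\Mb(p,q)$, and setting $T_{j}=\infty$ splits a chart into a product of two charts. This gives the description of the boundary in Proposition \ref{PropCells}.

\end{document}
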